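\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Linear canonical models at semiregular boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a hyperbolic holomorphic self-map of a bounded domain of $\C^q$, with an orbit accumulating at a semiregular ($h$-extendible) boundary point. We show that the canonical model of $f$ is a diagonal linear automorphism of a weighted homogeneous polynomial domain of dimension $k\le q$. The same holds for backward iteration at a semiregular boundary repelling fixed point. This covers all convex domains of finite type and all pseudoconvex domains of finite type in $\C^2$. Both results fail on a real analytic pseudoconvex domain of finite type in $\C^3$.
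\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $f$ be a holomorphic self-map of a bounded domain $\Omega\subset\C^q$, $q\ge2$. The Kobayashi distance $k_\Omega$ detects hyperbolic behaviour of $f$ in both directions of time.
\begin{enumerate}
\item The map $f$ is {\sl hyperbolic} if its divergence rate $c(f):=\lim_n k_\Omega(x,f^n(x))/n$ is positive.
\item Let $\zeta$ be a $C^2$ boundary point with inner unit normal $\nu$. The {\sl dilation} of $f$ at $\zeta$ with pole $o\in\Omega$ is given by
\[
\log\lambda_{\zeta,o}(f):=\liminf_{x\to\zeta}\,[k_\Omega(o,x)-k_\Omega(o,f(x))].
\]
We call $\zeta$ a {\sl boundary repelling fixed point} if $f(\zeta+t\nu)\to\zeta$ as $t\to0^+$ and, for some $o\in\Omega$ and $n\ge1$, we have $\lambda_{\zeta,o}(f)<\infty$ and $\lambda_{\zeta,o}(f^n)>1$.
\end{enumerate}
On strongly convex domains the dilation $\lambda_\zeta$ at a boundary fixed point is independent of the pole, and these definitions cover the usual ones.

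In either situation one looks for a {\sl canonical model}, that is, a universal semi-conjugacy between $f$ and an automorphism (Section \ref{sec:back}), and for a normal form of this automorphism. In the disc this goes back to Valiron \cite{Va} and Poggi-Corradini \cite{PC}. The ball was treated by Arosio, Bracci and Guerini \cite{Ar,AB,AG}. Altavilla, Arosio and Guerini then proved the following.

\begin{teo}[\cite{AAG}]\label{aag}
Let $\Omega$ be a bounded strongly convex domain. Assume that $\partial\Omega$ is $C^3$ and $f$ is hyperbolic, or that $\partial\Omega$ is $C^4$ and $f$ has a boundary repelling fixed point. Let $\lambda$ be the dilation at the Denjoy--Wolff point, respectively at the repelling point. Then the corresponding canonical model is an automorphism
\[
(w,z)\mapsto(\lambda^{-1}w,\ e^{i\theta_1}\lambda^{-1/2}z_1,\dots,e^{i\theta_{k-1}}\lambda^{-1/2}z_{k-1})
\]
of a Siegel half-space $\{\Re w>\|z\|^2\}\subset\C^k$, with $1\le k\le q$.
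\end{teo}

Much of the metric theory has since been carried beyond strong convexity. Arosio, Fiacchi, Gontard and Guerini \cite{AFGG} proved Julia's lemma on strongly pseudoconvex domains and on convex domains of finite type. Arosio and Fiacchi \cite{AF} proved the Julia--Wolff--Carath\'eodory theorem on the latter. Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK} constructed backward orbits at repelling points of Gromov hyperbolic spaces. Combined with the squeezing function argument of \cite{AAG}, the results of \cite{AFGG,AFGK} extend Theorem \ref{aag} to strongly pseudoconvex domains.

At a weakly pseudoconvex point the statement itself has to change: as observed in \cite{AAG}, the egg domain $\{\Re w>|z|^4\}$ occurs as a canonical model. Rescaling methods only present the model as some automorphism of some holomorphic retract of a limit domain. This suffices when the limit is the ball, whose retracts and automorphisms are known. The purpose of this paper is to find the normal form at weakly pseudoconvex points.

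Given integers $m_1,\dots,m_{q-1}\ge2$, called the {\sl weights}, set
\[
\Lambda_t(w,z):=(tw,\ t^{1/m_1}z_1,\dots,t^{1/m_{q-1}}z_{q-1}),\qquad t>0.
\]
A {\sl homogeneous model} is a domain of finite type of the form
\[
D_P:=\{r_P>0\},\qquad r_P(w,z):=\Re w-P(z),
\]
where $P$ is a real plurisubharmonic polynomial and $r_P\circ\Lambda_t=t\,r_P$. In dimension one this means the right half-plane $\HH$. A homogeneous model $D_Q\subset\C^k$ is a {\sl homogeneous retract} of $D_P$ if there is a polynomial embedding $J\colon\C^k\to\C^q$ intertwining the maps $\Lambda_t$ of the two models, such that $r_P\circ J=r_Q$ and $J(D_Q)$ is a holomorphic retract of $D_P$. Looking at $dJ_0$, we see that the weights $(n_1,\dots,n_{k-1})$ of $D_Q$ then form a subfamily of $(m_1,\dots,m_{q-1})$. An automorphism of $D_Q$ is {\sl diagonal with multiplier} $\mu>0$ if it has the form
\begin{equation}\label{diag}
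\tau(w,z)=(\mu w,\ e^{i\theta_1}\mu^{1/n_1}z_1,\dots,e^{i\theta_{k-1}}\mu^{1/n_{k-1}}z_{k-1}),\qquad\theta_j\in\R.
\end{equation}

A pseudoconvex boundary point of finite type is {\sl semiregular} \cite{DH}, or {\sl $h$-extendible} \cite{Yu1,Yu2}, if the domain agrees there with a homogeneous model up to terms of higher weight. Examples are convex points of finite type, pseudoconvex points of finite type in $\C^2$, and more generally those of Levi corank at most one. We also count $C^2$ strongly pseudoconvex points as semiregular.

A sequence {\sl $K$-converges} to $\xi\in\partial\Omega$ if it converges to $\xi$ at bounded Kobayashi distance from a short inner normal segment. With $\delta$ the distance to $\partial\Omega$, we set
\[
\mu_\xi:=\lim_{t\to0^+}\delta(f(\xi+t\nu))/t
\]
when the limit exists.

\begin{teo}[Forward iteration]\label{forward}
Let $\Omega\subset\C^q$ be a bounded domain and let $f\colon\Omega\to\Omega$ be a hyperbolic holomorphic self-map. Assume that an orbit accumulates at a semiregular point $\xi\in\partial\Omega$ with model $D_P$. Then all orbits $K$-converge to $\xi$, and $\mu_\xi$ exists and lies in $(0,1)$. There are a homogeneous retract $D_Q\subset\C^k$ of $D_P$, $1\le k\le q$, a diagonal automorphism $\tau$ of $D_Q$ with multiplier $\mu_\xi$, and a holomorphic map $h\colon\Omega\to D_Q$ with
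\[
h\circ f=\tau\circ h,
\]
such that $(D_Q,h,\tau)$ is a canonical Kobayashi hyperbolic semi-model for $f$. Moreover $K\text{-}\lim_{x\to\xi}h(x)=0$.
\end{teo}

\begin{teo}[Backward iteration]\label{backward}
Let $\Omega\subset\C^q$ be a bounded domain and let $f\colon\Omega\to\Omega$ be holomorphic. Let $\zeta$ be a boundary repelling fixed point which is semiregular with model $D_P$. Then $\mu_\zeta$ exists and lies in $(1,\infty)$. There are a homogeneous retract $D_Q\subset\C^k$ of $D_P$, $1\le k\le q$, a diagonal automorphism $\tau$ of $D_Q$ with multiplier $\mu_\zeta$, and a holomorphic map $\ell\colon D_Q\to\Omega$ with
\[
f\circ\ell=\ell\circ\tau,
\]
such that $(D_Q,\ell,\tau)$ is a canonical pre-model associated with $\zeta$. Moreover $\ell(D_Q)$ is the stable subset of $\zeta$, and $K\text{-}\lim_{y\to0}\ell(y)=\zeta$.
\end{teo}

Apart from boundedness, nothing is assumed on $\Omega$ away from the given point. In particular we assume neither tautness nor Gromov hyperbolicity. If all boundary points are semiregular, Theorem \ref{forward} applies to every hyperbolic map, since its orbits leave all compact sets. On strongly pseudoconvex domains and on convex domains of finite type the multiplier equals the dilation, and Theorem \ref{aag} is a special case (Section \ref{sec:dil}).

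One would like to have both theorems at every pseudoconvex point of finite type. In $\C^2$ this is what they say. In $\C^3$ it is false.

\begin{teo}\label{counter}
Consider the bounded pseudoconvex domain of finite type
\[
\Omega_0:=\{|w|^2+|z_1|^6+|z_1z_2|^2+|z_2|^6<1\}\subset\C^3.
\]
\begin{enumerate}
\item The map $(w,z_1,z_2)\mapsto\big(\frac{w+63}{64},\frac{z_1}2,\frac{z_2}4\big)$ is a hyperbolic self-map of $\Omega_0$ with no canonical Kobayashi hyperbolic semi-model.
\item The map $(w,z)\mapsto\big(w^2,\big(\frac{1+w}{\sqrt2}\big)^{1/3}z\big)$ is a self-map of $\Omega_0$ with a boundary repelling fixed point at $(1,0,0)$, and no canonical pre-model is associated with this point.
\end{enumerate}
\end{teo}

The core of the paper is the linearization result, Theorem \ref{lin}. A homogeneous model need not have a supporting hypersurface at the origin, and Lempert's theory is not available. We use instead the superharmonicity of $r_P$ along the half-planes $\{z=\mathrm{const}\}$. It gives a Julia inequality whose equality case forces the relevant retract to be a union of such half-planes. Eigenfunctions of the automorphism then provide global polynomial coordinates. The second ingredient is that a quasi-geodesic approaching a semiregular point must pass near the inner normal at every scale (Lemma \ref{neck}). This takes the place of Gromov hyperbolicity. The passage from rescalings to retracts in Sections \ref{sec:semi} and \ref{sec:pre} is an adaptation of \cite{Ar,AAG}.

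\section{Background}\label{sec:back}

\subsection{Canonical models}
We use the terminology of \cite{AB,Ar,AAG}. Complex manifolds are connected.

A {\sl semi-model} for $f$ is a triple $(Y,g,\phi)$, where $\phi$ is an automorphism of a complex manifold $Y$ and $g\colon\Omega\to Y$ is holomorphic, with $g\circ f=\phi\circ g$ and $\bigcup_{n\ge0}\phi^{-n}(g(\Omega))=Y$. A semi-model $(Z,h,\tau)$ with $Z$ Kobayashi hyperbolic is a {\sl canonical Kobayashi hyperbolic semi-model} if, for every semi-model $(Y,g,\phi)$ with $Y$ Kobayashi hyperbolic, there is a unique holomorphic $\eta\colon Z\to Y$ with $\eta\circ h=g$ and $\eta\circ\tau=\phi\circ\eta$.

A {\sl pre-model associated with} $\zeta\in\partial\Omega$ is a triple $(Y,g,\phi)$, where $\phi\in{\rm Aut}(Y)$ and $g\colon Y\to\Omega$ is holomorphic, with $f\circ g=g\circ\phi$ and $g(\phi^{-n}(y))\to\zeta$ for $y\in Y$. Such a pre-model $(Z,\ell,\tau)$ is {\sl canonical} if for every other one $(Y,g,\phi)$ there is a unique holomorphic $\eta\colon Y\to Z$ with $\ell\circ\eta=g$ and $\eta\circ\phi=\tau\circ\eta$. In both cases the pair $(Z,\tau)$ is unique up to biholomorphic conjugacy.

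A {\sl backward orbit} is a sequence $(x_n)_{n\ge0}$ with $f(x_{n+1})=x_n$. It has {\sl bounded step} if $k_\Omega(x_n,x_{n+1})$ is bounded. The {\sl stable subset} of $\zeta$ consists of the initial points of such orbits converging to $\zeta$.

\subsection{Semiregular points}
We use the following description, see \cite{DH,Yu1,Yu2} and \cite[Section 3]{NN}. A point $\xi\in\partial\Omega$ is semiregular with model $D_P$ if $\partial\Omega$ is $C^\infty$, pseudoconvex and of finite type near $\xi$, and in suitable local holomorphic coordinates $(w,z)$ centered at $\xi$ we have $\Omega=\{r>0\}$, where $r$ is smooth and the Taylor series of $r-r_P$ has only terms of weight $>1$. Here $w$ has weight $1$ and $z_j$ has weight $1/m_j$. Put
\[
r_t:=t^{-1}r\circ\Lambda_t,\qquad p_t:=(t,0).
\]
By Taylor's formula, on bounded sets $r_t\to r_P$ in $C^1$ as $t\to0$, and $r_t-r_P=O(t^\gamma)$ for some $\gamma>0$. At a $C^2$ strongly pseudoconvex point the usual normal coordinates give $m_j=2$, $P=\|z\|^2$, and $r_t\to r_P$ in $C^2$ on bounded sets.

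We identify points near $\xi$ with their coordinates. For every domain $D'\Subset D_P$ and all small $t$ we have $\Lambda_t(D')\subset\Omega$, and hence
\begin{equation}\label{inner}
k_\Omega(\Lambda_tx,\Lambda_ty)\le k_{D'}(x,y),\qquad x,y\in D'.
\end{equation}
Since $dr_0=d\Re w$, the $w$-component of $\nu$ is real and positive. After rescaling the coordinates and $r$ we may assume that it is $1$. Then
\begin{equation}\label{normal}
\lim_{t\to0^+}\Lambda_t^{-1}(\xi+t\nu)=p_1,\qquad\lim_{x\to\xi}r(x)/\delta(x)=1.
\end{equation}
In particular $k_\Omega(\xi+t\nu,p_t)\to0$.

\subsection{The Kobayashi metric}
We normalize $k_\D(0,s)=\log\frac{1+|s|}{1-|s|}$. Recall that $k_\Omega$ is the length distance of the Kobayashi--Royden metric $\kappa_\Omega$.

\begin{teo}[Cho \cite{Cho}]\label{cho}
Let $\Omega$ be a bounded domain whose boundary is smooth, pseudoconvex and of finite type near $\xi$. Then there are $C,\varepsilon>0$ such that $\|v\|\le C\delta(x)^\varepsilon\kappa_\Omega(x;v)$ for all $x\in\Omega$ near $\xi$ and all $v\in\C^q$.
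\end{teo}

A finite or infinite sequence $(x_j)$ in $\Omega$ is an {\sl $A$-quasi-geodesic} if
\[
A^{-1}|i-j|-A\le k_\Omega(x_i,x_j)\le A|i-j|\qquad\text{for all }i,j.
\]
The positive constants $c,C$ may change from line to line.

\section{Rescaling at a semiregular point}

Throughout this section $\xi$ is a semiregular point of a bounded domain $\Omega$. Set
\[
N(w,z):=\Big(|w|^2+\sum_j|z_j|^{2m_j}\Big)^{1/2}.
\]
Since $N\circ\Lambda_t=tN$, for $x\neq0$ we have
\begin{equation}\label{dN}
|d(\log N)_x(v)|\le C\|\Lambda_{N(x)}^{-1}v\|.
\end{equation}

\subsection{Normality}
Normality of these rescalings is known \cite{Yu2,NN}. We need a version for Kobayashi balls, and we give a direct proof.

\begin{lemma}\label{brody}
There are $t_0,C>0$ such that $\|\Lambda_{N(x)}^{-1}v\|\le C\kappa_\Omega(x;v)$ whenever $x\in\Omega$ and $N(x)\le t_0$.
\end{lemma}
\begin{proof}
For a disc $\varphi$ put $e_\varphi(s):=\|\Lambda_{N(\varphi(s))}^{-1}\varphi'(s)\|$. We claim that, for some $t_1>0$, $e_\varphi(0)$ is bounded over all holomorphic $\varphi\colon\D\to\Omega\cap\{N<t_1\}$. If not, there are $\varphi_j\colon\overline\D\to\Omega\cap\{N<1/j\}$ such that $e_j:=e_{\varphi_j}$ satisfies $e_j(0)\to\infty$. We apply Brody's reparametrization. Let $s_j$ maximize $(1-|s|)e_j(s)$, with maximum $M_j\to\infty$, and set
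\[
g_j(s):=\Lambda_{N(\varphi_j(s_j))}^{-1}\varphi_j\big(s_j+s/e_j(s_j)\big),\qquad|s|<M_j/2.
\]
Then $N(g_j(0))=1$, $e_{g_j}(0)=1$ and $e_{g_j}\le2$. By \eqref{dN} the $g_j$ are locally uniformly bounded. A subsequence converges to a nonconstant $g\colon\C\to\C^q$ with $r_P\circ g\ge0$. The superharmonic function $r_P\circ g$ is then a constant $b$. Thus $g-(b,0)$ is a nonconstant curve in $\partial D_P$, which contradicts finite type.

Fix $t_0<t_1$, with $t_1$ small. As $\Omega$ is bounded, the Cauchy estimates give $c>0$ such that every disc in $\Omega$ centered in $\{N\le t_0\}$ maps $c\D$ into $\{N<t_1\}$. The lemma follows.
\end{proof}

From now on, at points of $\Omega$ the symbol $N$ stands for $\min\{N,t_0\}$, extended by $t_0$ outside the coordinate neighborhood. Integrating \eqref{dN} gives
\begin{equation}\label{lip}
|\log N(x)-\log N(y)|\le Ck_\Omega(x,y),\qquad x,y\in\Omega.
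\end{equation}
Hence for every $M$ there is a euclidean ball $B$ such that, for small $t$ and every holomorphic $\varphi\colon\D\to\Omega$ with $N(\varphi(0))\le Mt$,
\begin{equation}\label{disc}
\varphi_t(s):=\Lambda_t^{-1}\varphi(s/2)\quad\text{maps $\overline\D$ into }B\cap\{r_t>0\}.
\end{equation}

The next lemma is a stable form of completeness. For completeness of domains of finite type see \cite{Ed}. The first Fourier coefficient is used in the same way in \cite[Proposition 7.5]{Pk}.

\begin{lemma}\label{balls}
For every $R>0$ there is a compact set $K\subset D_P$ such that $\{k_\Omega(p_t,\cdot)<R\}\subset\Lambda_t(K)\subset\Omega$ for all small $t$.
\end{lemma}
\begin{proof}
By \eqref{lip} the ball lies in $\{N\le Mt\}$, with $M=M(R)$. Let $\varphi$ and $B$ be as in \eqref{disc}, and put $\eta_t:=t+\sup_B|r_t-r_P|$, so that $\eta_t\to0$. The function $u:=r_P\circ\varphi_t+\eta_t$ is positive and superharmonic. Write $r_P(y)+\eta_t=\Pi(y,\bar y)$ with $\Pi$ a polynomial, and define
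\[
g(s):=\frac1{2\pi}\int_0^{2\pi}\Pi\Big(\varphi_t(se^{i\theta}),\overline{\varphi_t(\bar se^{i\theta})}\Big)e^{-i\theta}\,d\theta .
\]
Then $g$ is holomorphic on $\D$, $g'(0)=\frac{\partial u}{\partial s}(0)$, and $|g(s)|\le u(0)$ for real $s$. Choose $M_1$, independent of $t$ and $\varphi$, so large that $|g|\le M_1$ and $L:=\log(M_1/u(0))\ge2$. In a half-disc, the harmonic measure of the semicircle at $s$ is at most $2|s|$. The two-constants theorem gives $|g(s)|\le u(0)e^{2L|s|}$, and the Cauchy estimate on $|s|=1/L$ gives $|g'(0)|\le e^2Lu(0)$. Consequently
\[
\Theta:=\log\log\frac{M_1}{r_P\circ\Lambda_t^{-1}+\eta_t}
\]
satisfies $|d\Theta_x(v)|\le C\kappa_\Omega(x;v)$ on $\{N\le Mt\}$. Integrating from $p_t$, we find $r_P\circ\Lambda_t^{-1}+\eta_t\ge c(R)>0$ on the ball. Since $\eta_t\to0$, we can take $K=\{N\le M,\ r_P\ge c(R)/2\}$.
\end{proof}

\begin{remark}\label{nf}
The last two proofs also apply to $D_P$ in place of $\Omega$, with $r_t=r_P$ and no localization. So $D_P$ is Kobayashi hyperbolic and its closed balls are compact.

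Lemma \ref{balls} and Montel's theorem give the following principle. Let $g_n$ be holomorphic maps into $\Omega$, eventually defined on each compact subset of a complex manifold $Y$. Assume that $t_n\to0$ and that $k_\Omega(g_n(y_n),p_{t_n})$ is bounded for a relatively compact sequence $(y_n)$ in $Y$. Then a subsequence of $\Lambda_{t_n}^{-1}\circ g_n$ converges locally uniformly to a holomorphic map $Y\to D_P$.
\end{remark}

\subsection{Quasi-geodesics}

\begin{lemma}\label{est}
For every $M$ there are $C,\varepsilon>0$ such that the following holds for small $t$. If $x\in\Omega$, $N(x)\le Mt$ and $d:=r(x)/t$, then
\begin{itemize}
\item[(a)] $k_\Omega(x,p_t)\le C+C\log^+(1/d)$,
\item[(b)] $\|\Lambda_t^{-1}v\|\le Cd^\varepsilon\kappa_\Omega(x;v)$ for all $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y:=\Lambda_t^{-1}x$. Notice that $d=r_t(y)$ is bounded above.

(a) Fix $s_1$ such that $r_P+s_1\ge1$ on $\{N\le M\}$. By the $C^1$ convergence of $r_t$, for $0\le s\le s_1$ the ball with center $y+(s,0)$ and radius $c(d+s)$ lies in $\{r_t>0\}$. So the image of this segment under $\Lambda_t$ has Kobayashi length at most $C+C\log^+(1/d)$. The point $y+(s_1,0)$ lies in a fixed compact subset of $D_P$, and we conclude by \eqref{inner}.

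(b) We must show that $\|\varphi_t'(0)\|\le Cd^\varepsilon$ for every disc $\varphi$ in $\Omega$ with $\varphi(0)=x$. In the $C^2$ strongly pseudoconvex case $e^{-r_P}$ is strictly plurisubharmonic, so $e^{-r_t}-c\|\cdot\|^2$ is plurisubharmonic on $B$ for small $t$. The sub-mean value inequality along $\varphi_t$ gives $c\|\varphi_t'(0)\|^2\le1-e^{-d}\le d$.

In the smooth case we use Theorem \ref{cho} twice. Applied to $\Omega$ it gives
\[
\|\varphi_t'(0)\|\le t^{-1}\|\varphi'(0)\|\le Ct^{-1}d^{\varepsilon_1}.
\]
The disc $\varphi_t+(Ct^\gamma,0)$ lies in a fixed bounded part of $D_P$. Apply the theorem, with a compactness argument, to a bounded domain which coincides with $D_P$ near the closure of that part. We get
\[
\|\varphi_t'(0)\|\le C(d+t^\gamma)^{\varepsilon_2}.
\]
Use the first bound if $t\ge d^{\varepsilon_1/2}$, and the second one otherwise.
\end{proof}

By (a), for small $s,t$ we have
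\begin{equation}\label{axis}
k_\Omega(p_s,p_t)\le C+C|\log(s/t)|.
\end{equation}
The next proof is the visibility argument of Bharali and Zimmer \cite{BZ}, carried out uniformly in the scale.

\begin{lemma}\label{neck}
For every $A$ there is $R$ such that the following holds for small $t$. If $x_0,\dots,x_n$ is an $A$-quasi-geodesic with $N(x_0)\ge2t$ and $N(x_n)\le t$, then $k_\Omega(x_j,p_t)\le R$ for some $j$.
\end{lemma}
\begin{proof}
Join consecutive points by curves of Kobayashi length at most $A+1$, obtaining $\chi\colon[0,n]\to\Omega$ with $\chi(j)=x_j$. Let $I$ be a compact interval which $N\circ\chi$ maps onto $[t,2t]$. Let $d(s):=r(\chi(s))/t$, and let $s_0$ maximize $d$ on $I$. By Lemma \ref{est}(a), for $s\in I$,
\[
A^{-1}|s-s_0|-C\le k_\Omega(\chi(s),\chi(s_0))\le C+C\log^+(1/d(s)).
\]
Hence $d(s)\le Ce^{-c|s-s_0|}$, and so $d(s)^\varepsilon\le Cd(s_0)^{\varepsilon/2}e^{-c\varepsilon|s-s_0|/2}$. Summing Lemma \ref{est}(b) over the intervals $I\cap[j,j+1]$, we see that $\Lambda_t^{-1}\circ\chi|_I$ has euclidean length at most $Cd(s_0)^{\varepsilon/2}$. This curve meets both $\{N=1\}$ and $\{N=2\}$, so $d(s_0)\ge c$. By Lemma \ref{est}(a) again, $k_\Omega(\chi(s_0),p_t)\le C$.
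\end{proof}

\begin{cor}\label{add}
There is $R_0$ such that, for small $t$, if $N(x)\ge2t$ and $N(y)\le t$ then
\[
k_\Omega(x,y)\ge k_\Omega(x,p_t)+k_\Omega(p_t,y)-R_0.
\]
\end{cor}
\begin{proof}
Take a curve from $x$ to $y$ of length at most $k_\Omega(x,y)+1$, and cut it into arcs of length one, the last possibly shorter. The endpoints form a $2$-quasi-geodesic, to which Lemma \ref{neck} applies.
\end{proof}

\begin{lemma}\label{ray}
Let $(x_n)_{n\ge0}$ be a quasi-geodesic accumulating at $\xi$. Set $t_n:=N(x_n)$ and $\psi_n:=\Lambda_{t_n}^{-1}$.
\begin{enumerate}
\item We have $t_n\to0$, and $k_\Omega(x_n,p_{t_n})$ is bounded for large $n$. In particular $(x_n)$ $K$-converges to $\xi$.
\item For every small $t$ there is $n$ with $C^{-1}\le t/t_n\le C$.
\item Assume that along a subsequence the limits $y_j:=\lim_n\psi_n(x_{n+j})$ exist for all $j\in\Z$. Then $y_j\in D_P$ and
\begin{equation}\label{shadow}
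\lim_{j\to+\infty}y_j=0,\qquad\sup_{t>0}\,\inf_{j\in\Z}k_{D_P}(p_t,y_j)<\infty.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{neck}, for large $l$ there is $n_l$ with $k_\Omega(x_{n_l},p_{2^{-l}})\le R$. Then $n_l\to\infty$ by \eqref{lip}, and $|n_{l+1}-n_l|$ is bounded by \eqref{axis}. So every large $n$ is within a bounded distance of some $n_l$. For this $l$, both $k_\Omega(x_n,p_{2^{-l}})$ and $|\log(2^lt_n)|$ are bounded. This proves (1). By \eqref{lip}, $|\log(t_{n+1}/t_n)|$ is bounded, which gives (2).

By (1) and \eqref{axis}, $|\log(t_{n+j}/t_n)|\ge cj-C$ for $j\ge0$. The logarithm has bounded increments in $j$. Hence it has constant sign for $j\ge j_0$, with $j_0$ independent of $n$, and the sign is negative because $t_{n+j}\to0$. Thus $t_{n+j}\le Ce^{-cj}t_n$. It follows that $s_j:=N(y_j)=\lim_nt_{n+j}/t_n$ tends to $0$ as $j\to+\infty$ and to $\infty$ as $j\to-\infty$, with $|\log(s_{j+1}/s_j)|$ bounded. By (1) and Lemma \ref{balls}, the points $\Lambda_{s_j}^{-1}y_j$ lie in a fixed compact subset of $D_P$. This proves (3).
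\end{proof}

\section{Linearization on retracts of a homogeneous model}

In this section $D=D_P\subset\C^q$ is a homogeneous model. Recall that a holomorphic retract $Z$ of $D$ is a closed connected complex submanifold, and that $k_Z=k_D|_Z$.

\begin{teo}\label{lin}
Let $Z$ be a holomorphic retract of $D$, and let $\tau\in{\rm Aut}(Z)$ have an orbit $y_j=\tau^j(y_0)$, $j\in\Z$, satisfying \eqref{shadow}. Then there is a homogeneous retract $D_Q$ of $D$, with embedding $J$, such that $J(D_Q)=Z$, $J(w,0)=(w,0)$, and $J^{-1}\circ\tau\circ J$ is diagonal with a multiplier $\mu\in(0,1)$. In particular $p_t\in Z$, $\tau(p_t)=p_{\mu t}$ and $r_P\circ\tau=\mu\, r_P$.
\end{teo}

We start with two observations. First, if $g\colon\HH\to\C^q$ is holomorphic and $\alpha\in\R$, then
\begin{equation}\label{rigid}
r_P(g(s))\equiv\alpha\Re s\quad\Longrightarrow\quad g(s)-(\alpha s,0)\text{ is constant}.
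\end{equation}
Indeed the last map takes values in $\partial D$, which has finite type.

Second, let $G(s):=\log\left|\frac{s+1}{s-1}\right|$, and let $\Delta\subset\HH$ be the closed disc $\{G\ge1\}$. If $v\ge0$ is continuous and superharmonic on $\HH$, the minimum principle gives
\begin{equation}\label{green}
v(s)\ge G(s/t)\min_{t\Delta}v,\qquad t>0,\ s\in\HH\setminus t\Delta.
\end{equation}
Notice that $tG(s/t)\to2\Re s$ as $t\to\infty$.

We call a holomorphic map $F\colon D\to D$ {\sl axial} if $\sup_{t>0}k_D(p_t,F(p_t))<\infty$. Compositions of axial maps are axial. If $F$ is axial, the maps $F_t:=\Lambda_t^{-1}\circ F\circ\Lambda_t$ form a relatively compact subset of ${\rm Hol}(D,D)$, and their limits are axial.

\begin{lemma}[Julia inequality]\label{julia}
If $F$ is axial, there is $\alpha(F)>0$ such that
\[
r_P\circ F\ge\alpha(F)\,r_P\quad\text{on }D,\qquad\lim_{t\to\infty}F_t(s,0)=(\alpha(F)s,0)\quad\text{for }s\in\HH.
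\]
Moreover $\alpha(F\circ F')=\alpha(F)\alpha(F')$ for axial maps $F,F'$.
\end{lemma}
\begin{proof}
Fix $z\in\C^{q-1}$. The function $u(s):=r_P(F(s+P(z),z))$ is positive and superharmonic on $\HH$. Put $\alpha:=\inf_\HH u(s)/\Re s$ and $v(s):=u(s)-\alpha\Re s$. Let $F_{t_j}\to F_\infty$ with $t_j\to\infty$. Since $\Lambda_t^{-1}(ts+P(z),z)\to(s,0)$, we have locally uniformly
\[
v(t_js)/t_j\longrightarrow v_\infty(s):=r_P(F_\infty(s,0))-\alpha\Re s.
\]
The function $v_\infty$ is nonnegative and superharmonic. If it were not identically zero, it would be positive, and $v\ge ct_j$ on $t_j\Delta$ for large $j$. Letting $j\to\infty$ in \eqref{green} would give $v\ge2c\Re s$, against the definition of $\alpha$. Hence $r_P(F_\infty(s,0))=\alpha\Re s$.

This shows that $\alpha$ is positive and independent of $z$, which proves the inequality. By \eqref{rigid}, $F_\infty(s,0)-(\alpha s,0)$ is constant. As $F_\infty$ is axial, $F_\infty(p_t)\to0$ when $t\to0$, so the constant is zero. This holds for every limit $F_\infty$, which proves the second statement. The last one follows from $(F\circ F')_t=F_t\circ F'_t$ and equicontinuity.
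\end{proof}

\begin{lemma}\label{cyl}
Under the assumptions of Theorem \ref{lin}, $Z=D\cap X$, where $X=\C\times M$ and $M\ni0$ is a closed connected complex submanifold of $\C^{q-1}$. The map $\tau$ extends to an automorphism of $X$ of the form
\[
\tau(w,z)=(\mu w+b(z),g(z)),\qquad0<\mu<1,\quad\tau(0)=0.
\]
\end{lemma}
\begin{proof}
Let $\rho\colon D\to Z$ be a holomorphic retraction. Since $k_D(y_j,y_{j+1})$ is constant, \eqref{shadow} shows that $\rho$, $\tau\circ\rho$ and $\tau^{-1}\circ\rho$ are axial. From $\rho\circ\rho=\rho$ we get $\alpha(\rho)=1$, so $r_P\circ\rho\ge r_P$.

Let $(w,z)\in Z$. The nonnegative superharmonic function $r_P(\rho(s+P(z),z))-\Re s$ vanishes at $s=w-P(z)$, hence on all of $\HH$. By \eqref{rigid}, $\rho$ acts as a translation on the half-plane $D\cap(\C\times\{z\})$. It fixes $(w,z)$, so the half-plane lies in $Z$. Thus $Z=D\cap(\C\times M)$, where $M$ is the projection of $Z$. The set $M$ is closed and connected. It is a submanifold because $Z$ is transversal to the hyperplanes $\{w={\rm const}\}$.

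Let $\mu:=\alpha(\tau\circ\rho)$. Then $\alpha(\tau^{-1}\circ\rho)=1/\mu$, and the two Julia inequalities give $r_P\circ\tau=\mu\, r_P$ on $Z$. By \eqref{rigid}, $\tau(w,z)-(\mu w,0)$ depends only on $z$. The analogous statement holds for $\tau^{-1}$. So both maps extend to $X$, and the extensions are mutually inverse by the identity principle. Finally, $y_j\to0$ gives $0\in X$, $\tau(0)=0$ and $\mu<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $k:=\dim X$ and $m:=\max_im_i$. The maps $A_j:=\Lambda_{\mu^{-j}}\circ\tau^j$, $j\in\Z$, send $Z$ into $D$ and fix $p_1$. Hence they are locally uniformly bounded on $Z$. They commute with translations in $w$, so they are locally uniformly bounded on $X$. In particular
\begin{equation}\label{contr}
\|\tau^j(x)\|=O(\mu^{j/m})\quad\text{as }j\to+\infty,\qquad x\in X.
\end{equation}

For $n\ge1$ define $T_n\varphi:=\mu^{-1/n}\varphi\circ\tau$ on $\mathcal O(X)$. Let $E_n$ be the space of all $\varphi$ such that $(T_n^j\varphi)_{j\in\Z}$ is locally uniformly bounded. Its elements vanish at $0$. The bound on $A_j$ says that $w\in E_1$ and $z_i\in E_{m_i}$.

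We claim that $E_n$ has finite dimension. Let $\varphi\in E_n$ vanish to order at least $m+1$ at $0$. So do the functions $T_n^{-j}\varphi$, and by the Schwarz lemma $|T_n^{-j}\varphi(x)|\le C\|x\|^{m+1}$ near $0$, uniformly in $j$. By \eqref{contr},
\[
\varphi(x)=\mu^{-j/n}(T_n^{-j}\varphi)(\tau^j(x))=O\big(\mu^{j(1+1/m-1/n)}\big)\longrightarrow0.
\]
So $E_n$ injects into the space of $m$-jets at $0$, proving the claim. The positive and negative powers of $T_n|_{E_n}$ are bounded. Therefore $T_n|_{E_n}$ is diagonalizable, with eigenvalues of modulus one.

Decompose each $z_i\in E_{m_i}$ into eigenfunctions. These are linear combinations of the functions $z_i\circ\tau^j$, so they depend only on $z$. Their differentials span $T_0^*M$. Choose among them $\sigma_1,\dots,\sigma_{k-1}$ whose differentials form a basis, and write $\sigma_l\circ\tau=e^{i\theta_l}\mu^{1/n_l}\sigma_l$, where $n_l$ is one of the $m_i$. The limit $\sigma_0$ of the Ces\`aro means of $(T_1^jw)_{j\ge0}$ has the form $w+\beta(z)$ and satisfies $\sigma_0\circ\tau=\mu\sigma_0$.

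Thus $\sigma:=(\sigma_0,\dots,\sigma_{k-1})\colon X\to\C^k$ is biholomorphic near $0$, and $\sigma\circ\tau=L\circ\sigma$ with $L$ of the form \eqref{diag}. Since $\sigma=L^{-j}\circ\sigma\circ\tau^j$, \eqref{contr} shows that $\sigma$ is injective. Its image is invariant under $L^{-1}$ and contains a neighborhood of $0$, so it is $\C^k$.

Let $J:=\sigma^{-1}\colon\C^k\to\C^q$, with components $J_0,\dots,J_{q-1}$, and put $m_0:=1$. Give the coordinates of $\C^k$ the weights $1,1/n_1,\dots,1/n_{k-1}$. The functions $\mu^{-j/m_i}J_i\circ L^j$ are locally uniformly bounded for $j\in\Z$. In them, the Taylor coefficient of $J_i$ at a monomial of weight $\omega$ is multiplied by a number of modulus $\mu^{j(\omega-1/m_i)}$. Hence only monomials of weight $1/m_i$ occur in $J_i$. So $J$ is polynomial and intertwines the maps $\Lambda_t$. It has the form $J(w,y)=(w-\beta(J'(y)),J'(y))$, with $J(0)=0$. Therefore $r_P\circ J=r_Q$, where
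\[
Q:=P\circ J'+\Re(\beta\circ J')
\]
is a weighted homogeneous plurisubharmonic polynomial, and $J(D_Q)=D\cap X=Z$. The embedding $J$ preserves multiplicities of curves and their orders of contact with the boundary. So $D_Q$ has finite type.
\end{proof}

\begin{lemma}\label{inv}
If two diagonal automorphisms with multipliers $\mu,\mu'\in(0,1)$ are conjugate by a biholomorphism $\Phi\colon D_Q\to D_{Q'}$, then $\mu=\mu'$.
\end{lemma}
\begin{proof}
The function $v(s):=r_{Q'}(\Phi(s,0))$ is positive and superharmonic on $\HH$, and $v(\mu s)=\mu'v(s)$. By \eqref{green} with $t=\mu^{-j}$, we have $v(1)\ge c(\mu/\mu')^j$ for large $j$. Thus $\mu\le\mu'$, and we conclude by symmetry.
\end{proof}

\part{Forward iteration}

\section{Canonical Kobayashi hyperbolic semi-models}\label{sec:semi}

Let $f$ and $\xi$ be as in Theorem \ref{forward}, let $x_n=f^n(x_0)$ accumulate at $\xi$, and put $D:=D_P$. By subadditivity, $k_\Omega(x,f^j(x))\ge j\,c(f)$ for all $x$ and $j$. So $(x_n)$ is a quasi-geodesic. Let $t_n,\psi_n$ be as in Lemma \ref{ray}.

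\begin{prop}\label{semi}
Every infinite subset of $\N$ contains a subsequence $S$ for which there are a holomorphic retract $Z$ of $D$ and a canonical Kobayashi hyperbolic semi-model $(Z,h,\tau)$ with the following properties.
\begin{itemize}
\item[(a)] $\tau^j(h(x_0))=\lim_{n\in S}\psi_n(x_{n+j})$ for all $j\in\Z$.
\item[(b)] Along $S$, the maps $\psi_n\circ f\circ\psi_n^{-1}$ converge to a map $F\colon D\to D$ with $F|_Z=\tau$.
\end{itemize}
\end{prop}
\begin{proof}
By Remark \ref{nf} and a diagonal argument, along a subsequence $S$ the limits
\[
\alpha_j:=\lim_n\psi_n\circ f^{n-j}\colon\Omega\to D\quad(j\ge0),\qquad F:=\lim_n\psi_n\circ f\circ\psi_n^{-1}\colon D\to D
\]
exist. We have $\alpha_{j+1}\circ f=\alpha_j$ and $\alpha_j(x_j)=a:=\lim_n\psi_n(x_n)$. The points $\alpha_{n+1}(x_n)$ stay at bounded distance from $a$. Refining $S$, we therefore also have limits
\[
\rho:=\lim_n\alpha_n\circ\psi_n^{-1},\qquad F':=\lim_n\alpha_{n+1}\circ\psi_n^{-1}
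\]
in ${\rm Hol}(D,D)$. Composing the sequences which define $\rho,F,F'$ with $\psi_n\circ f^{n-j}$ gives
\begin{equation}\label{rel}
\rho\circ\alpha_j=\alpha_j,\qquad F\circ\alpha_j=\alpha_j\circ f,\qquad F'\circ\alpha_j=\alpha_{j+1}.
\end{equation}
The first identity implies $\rho\circ\rho=\rho$ and $\alpha_j(\Omega)\subset Z:=\rho(D)$.

The maps $\alpha_n\circ\psi_n^{-1}|_Z$ take values in $Z$ and converge to the identity. Hence, for $y\in Z$ and large $n\in S$, the map $\alpha_n\colon\Omega\to Z$ has a holomorphic section near $y$. In particular $Z=\bigcup_j\alpha_j(\Omega)$. By \eqref{rel}, $\tau:=F|_Z$ is an automorphism of $Z$ with inverse $F'|_Z$. With $h:=\alpha_0$ we have $\alpha_j=\tau^{-j}\circ h$. So $(Z,h,\tau)$ is a semi-model satisfying (a) and (b).

Let $(Y,g,\phi)$ be a semi-model with $Y$ Kobayashi hyperbolic, and put $g_j:=\phi^{-j}\circ g$. If $\alpha_j(x)=\alpha_j(x')$, then by \eqref{inner}
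\[
k_Y(g_j(x),g_j(x'))\le k_\Omega(f^{n-j}(x),f^{n-j}(x'))\longrightarrow0\qquad(n\in S).
\]
Since also $g_{j+1}\circ f=g_j$, the rule $\eta\circ\alpha_j=g_j$ defines a map $\eta\colon Z\to Y$. It is holomorphic thanks to the local sections, and $\eta\circ h=g$, $\eta\circ\tau=\phi\circ\eta$. These two equations force $\eta\circ\alpha_j=g_j$, so $\eta$ is unique.
\end{proof}

\section{Main result at semiregular points}

\begin{proof}[Proof of Theorem \ref{forward}]
By Lemma \ref{ray}, $(x_n)$ $K$-converges to $\xi$. Any other orbit stays at bounded distance from it, so it $K$-converges to $\xi$ by \eqref{lip}. By Proposition \ref{semi}(a) and Lemma \ref{ray}(3), Theorem \ref{lin} applies to $(Z,\tau)$. Conjugating by $J$, we obtain a canonical semi-model on a homogeneous retract $D_Q$, with a diagonal automorphism of multiplier $\mu<1$. By Lemma \ref{inv} and the uniqueness of canonical models, $\mu$ does not depend on $S$.

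We show that $\mu_\xi=\mu$. Let $s_i\to0^+$. By Lemma \ref{ray}(2), after passing to a subsequence there are $n_i\to\infty$ such that $s_i/t_{n_i}\to u\in(0,\infty)$ and Proposition \ref{semi} holds along $(n_i)$. By \eqref{normal}, $\psi_{n_i}(\xi+s_i\nu)\to p_u$. Hence
\[
\psi_{n_i}(f(\xi+s_i\nu))\to F(p_u)=p_{\mu u},
\]
and so $\delta(f(\xi+s_i\nu))/s_i\to\mu$. Thus $\mu_\xi$ exists and equals $\mu$. Since $r_P\circ\tau=\mu\,r_P$, the same subsequence argument gives
\begin{equation}\label{ratio}
\delta(f(x_n))/\delta(x_n)\to\mu.
\end{equation}

Finally, write $(D_Q,h,\tau)$ for the linear model, and let $(x_i')$ $K$-converge to $\xi$. By Lemma \ref{ray}, $k_\Omega(x_i',x_{n_i})$ is bounded for suitable $n_i\to\infty$. So $\tau^{-n_i}(h(x_i'))$ stays in a compact subset of $D_Q$, and $h(x_i')\to0$.
\end{proof}

\begin{remark}
Every diagonal automorphism $\tau$ with multiplier $\mu<1$ of a homogeneous model $D_Q\subset\C^q$ occurs in Theorem \ref{forward}. Indeed, for small $\varepsilon$ it maps the domain $\Omega:=D_Q\cap\{|w|<1,\|z\|<\varepsilon\}$ into itself, and $\tau|_\Omega$ is hyperbolic by \eqref{lip}. Since $\bigcup_n\tau^{-n}(\Omega)=D_Q$, the inclusion $\Omega\to D_Q$ is its canonical semi-model.
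\end{remark}

\part{Backward iteration}

\section{Canonical pre-models}\label{sec:pre}

Let $\zeta$ be a semiregular point with model $D=D_P$. In this section we assume that $f$ has a backward orbit $(x_n)$ which is a quasi-geodesic converging to $\zeta$. Let $t_n,\psi_n$ be as in Lemma \ref{ray}. We denote by $[x_n]$ the class of backward orbits $(x_n')$ with $k_\Omega(x_n,x_n')$ bounded.

\begin{prop}\label{pre}
Every infinite subset of $\N$ contains a subsequence $S$ for which there are a holomorphic retract $Z$ of $D$, a point $a\in Z$, an automorphism $\tau$ of $Z$ and a holomorphic map $\ell\colon Z\to\Omega$ with $f\circ\ell=\ell\circ\tau$, such that the following hold.
\begin{itemize}
\item[(a)] $\tau^{-j}(a)=\lim_{n\in S}\psi_n(x_{n+j})$ for all $j\in\Z$.
\item[(b)] Along $S$, the maps $\psi_n\circ f\circ\psi_n^{-1}$ converge to a map $F\colon D\to D$ with $F|_Z=\tau$.
\item[(c)] The elements of $[x_n]$ are exactly the sequences $(\ell(\tau^{-n}(y)))$, $y\in Z$.
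\item[(d)] Let $\phi\in{\rm Aut}(Y)$ and $g\colon Y\to\Omega$ be holomorphic, with $f\circ g=g\circ\phi$ and $(g(\phi^{-n}(y)))\in[x_n]$ for some $y\in Y$. Then there is a unique holomorphic $\eta\colon Y\to Z$ with $\ell\circ\eta=g$ and $\eta\circ\phi=\tau\circ\eta$.
\end{itemize}
\end{prop}
\begin{proof}
Let $K\subset D$ be compact. By \eqref{inner} there is $R$ such that, for all large $n$ and all $j\le n$, the set $f^{n-j}(\psi_n^{-1}(K))$ lies in the Kobayashi ball of radius $R$ about $x_j$. By Lemma \ref{balls}, this ball is relatively compact in $\Omega$ for $j\ge j_0$. For $j<j_0$ the set lies in the image under $f^{j_0-j}$ of the ball about $x_{j_0}$. So, by Montel's theorem and Remark \ref{nf}, along a subsequence $S$ we have $\psi_n(x_n)\to a\in D$, the limit $F$ in (b) exists, and so do the limits
\[
\alpha_j:=\lim_nf^{n-j}\circ\psi_n^{-1}\colon D\to\Omega\qquad(j\ge0).
\]
They satisfy $f\circ\alpha_{j+1}=\alpha_j$ and $\alpha_j(a)=x_j$. Put $\alpha_j:=f^{-j}\circ\alpha_0$ for $j<0$. Refining $S$, Remark \ref{nf} gives limits
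\[
\rho_i:=\lim_n\psi_n\circ\alpha_{n+i}\colon D\to D\qquad(i\in\Z).
\]
From $f^{n-j}\circ\alpha_{n+i}=\alpha_{i+j}$ we get $\alpha_j\circ\rho_i=\alpha_{i+j}$, and then $\rho_j\circ\rho_i=\rho_{i+j}$. Hence $\rho_0$ is a retraction onto some $Z\ni a$, and $\tau:=\rho_{-1}|_Z$ is an automorphism of $Z$ with $\tau^{-j}=\rho_j|_Z$. With $\ell:=\alpha_0|_Z$ we have $\alpha_j|_Z=\ell\circ\tau^{-j}$ and $f\circ\ell=\ell\circ\tau$. Point (a) is the definition of $\rho_j(a)$, and (b) follows from $F\circ\rho_0=\rho_{-1}$.

For $y\in Z$ we have $k_\Omega(\alpha_n(y),x_n)\le k_D(y,a)$, so $(\alpha_n(y))\in[x_n]$. Conversely, if $(x_n')\in[x_n]$, then $\psi_n(x_n')$ has a limit point $y\in D$ along $S$, and $x_j'=\alpha_j(y)=\alpha_j(\rho_0(y))$. This proves (c).

For (d), put $g_n:=g\circ\phi^{-n}$. Along a subsequence of $S$, the maps $\psi_n\circ g_n$ converge to some $\eta\colon Y\to D$. Then $\alpha_j\circ\eta=g_j$ for all $j$, and hence $\rho_0\circ\eta=\eta$. Since $\psi_n\circ\alpha_n|_Z\to{\rm id}_Z$, the maps $\alpha_j$ separate the points of $Z$. From
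\[
\alpha_j\circ\eta\circ\phi=g_{j-1}=\alpha_j\circ\tau\circ\eta
\]
we thus get $\eta\circ\phi=\tau\circ\eta$. Any map as in (d) satisfies $\alpha_j\circ\eta=g_j$, so $\eta$ is unique.
\end{proof}

\section{Main result at semiregular points}

In the rest of this part $f$ and $\zeta$ are as in Theorem \ref{backward}. The next two propositions are proved in Sections \ref{sec:uniq} and \ref{sec:ex}.

\begin{prop}[Uniqueness of backward orbits]\label{uniq}
Every backward orbit with bounded step converging to $\zeta$ is a quasi-geodesic. If $(x_n)$ and $(x_n')$ are two such orbits, then $k_\Omega(x_n,x_n')$ is bounded.
\end{prop}

\begin{prop}[Existence of backward orbits]\label{exist}
There is a backward orbit with bounded step converging to $\zeta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{backward}]
By the two propositions and \eqref{lip}, the backward orbits with bounded step converging to $\zeta$ form a single class $[x_n]$, and Proposition \ref{pre} applies. If $(Y,g,\phi)$ is a pre-model associated with $\zeta$, then $(g(\phi^{-n}(y)))$ has step at most $k_Y(y,\phi(y))$, so it lies in $[x_n]$. By (c) and (d), $(Z,\ell,\tau)$ is a canonical pre-model associated with $\zeta$, and $\ell(Z)$ is the stable subset.

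By (a) and Lemma \ref{ray}(3), Theorem \ref{lin} applies to $\tau^{-1}$. So $\tau$ is conjugate to a diagonal automorphism of a homogeneous retract $D_Q$, with a multiplier $\mu>1$ which is independent of $S$ by Lemma \ref{inv}. The second paragraph of the proof of Theorem \ref{forward}, with Proposition \ref{pre} in place of Proposition \ref{semi}, gives $\mu_\zeta=\mu$ and \eqref{ratio}.

Finally, write $(D_Q,\ell,\tau)$ for the linear model, and let $(y_i)$ $K$-converge to $0$ in $D_Q$. Then $y_i$ stays at bounded distance from $\tau^{-n_i}(p_1)$ for suitable $n_i\to\infty$. Since $\ell(\tau^{-n_i}(p_1))\to\zeta$, \eqref{lip} gives $\ell(y_i)\to\zeta$.
\end{proof}

\section{Uniqueness of backward orbits}\label{sec:uniq}

Write $|x|_o:=k_\Omega(o,x)$, where $o$ is the pole in the definition of repelling point. There are $b>0$, an integer $n_0\ge1$ and a neighborhood $W$ of $\zeta$ such that $|x|_o-|f^{n_0}(x)|_o\ge b$ on $W\cap\Omega$. Consequently, if $x,f(x),\dots,f^{n-1}(x)\in W$ and $k_\Omega(x,f(x))\le C_0$, then
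\begin{equation}\label{drift}
|f^i(x)|_o-|f^j(x)|_o\ge b\lfloor(j-i)/n_0\rfloor-n_0C_0,\qquad0\le i\le j\le n.
\end{equation}
In particular $x,\dots,f^n(x)$ is an $A$-quasi-geodesic, with $A$ depending only on $b,n_0,C_0$.

\begin{proof}[Proof of Proposition \ref{uniq}]
The first statement follows from \eqref{drift} applied to a tail of the orbit. By Lemma \ref{ray} there is $R$ such that each $x_n$ is within distance $R$ of some $x'_m$, $m=m(n)$. Applying $f^{\min\{m,n\}}$, we get $k_\Omega(x_0,x'_{m-n})\le R$ or $k_\Omega(x_{n-m},x_0')\le R$. By \eqref{lip}, both orbits leave every Kobayashi ball. So $|m-n|$ is bounded, and the result follows because the step is bounded.
\end{proof}

\section{Existence of backward orbits}\label{sec:ex}

We follow the stopping time scheme of \cite{PC,AG,AAG,AFGK}. Here its convergence comes from Lemma \ref{neck}.

\begin{lemma}\label{displ}
The distance $k_\Omega(p_t,f(p_t))$ stays bounded as $t\to0$.
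\end{lemma}
\begin{proof}
By \eqref{normal} and \eqref{lip}, $f(p_t)\to\zeta$. As the dilation is finite, there are $y_n\to\zeta$ with $|y_n|_o-|f(y_n)|_o\le C$. By Corollary \ref{add}, for small $t$ and $n\ge n(t)$,
\begin{equation}\label{one}
|f(y_n)|_o\ge|p_t|_o+k_\Omega(p_t,y_n)-C\ge|p_t|_o+k_\Omega(f(p_t),f(y_n))-C.
\end{equation}
We claim that $f(y_n)\to\zeta$. Otherwise $N(f(y_n))\ge2s$ along a subsequence, for a fixed small $s$. For small $t$ we have $N(f(p_t))\le s$, so Corollary \ref{add} gives $k_\Omega(f(p_t),f(y_n))\ge|f(y_n)|_o-|p_s|_o-R_0$. By \eqref{one}, $|p_t|_o$ is bounded as $t\to0$, contradicting \eqref{lip}.

Now let $x:=f(p_t)$ and $s:=N(x)/2$. For large $n$, Corollary \ref{add} gives
\[
k_\Omega(x,f(y_n))\ge k_\Omega(x,p_s)+|f(y_n)|_o-|p_s|_o-R_0.
\]
Together with \eqref{one} this yields
\[
|p_t|_o+k_\Omega(x,p_s)\le|p_s|_o+C.
\]
On the other hand, Corollary \ref{add} at level $2s$ and \eqref{axis} give
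\[
|p_s|_o+k_\Omega(p_s,x)\le|x|_o+C\le|p_t|_o+|f(o)|_o+C.
\]
Hence $k_\Omega(x,p_s)$ and $\big||p_s|_o-|p_t|_o\big|$ are bounded independently of $t$. By Corollary \ref{add} at level $\max\{s,t\}$, we have $k_\Omega(p_s,p_t)\le\big||p_s|_o-|p_t|_o\big|+R_0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
By Lemma \ref{displ} and \eqref{drift}, for small $t$ the orbit of $p_t$ leaves $W$. Up to its first exit it is an $A$-quasi-geodesic, with $A$ independent of $t$. Let $R$ be given by Lemma \ref{neck}. Choose $l_0$ so large that $\{N<2^{1-l_0}\}\subset W$ and that, for $l\ge l_0$, Lemma \ref{neck} applies at level $2^{-l}$ and the ball $K_l:=\{k_\Omega(p_{2^{-l}},\cdot)\le R\}$ is compact.

For $t\le2^{-l}$ there is a time $j(t,l)$, not later than the first exit, with $f^{j(t,l)}(p_t)\in K_l$. For fixed $l$, the difference $j(t,l_0)-j(t,l)$ is bounded in $t$ by the quasi-geodesic property. So there is a sequence $t\to0$ along which, for every $l\ge l_0$, this difference is eventually a constant $n_l$ and $f^{j(t,l)}(p_t)\to y_l\in K_l$.

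By \eqref{lip}, $y_l\to\zeta$ and $|y_l|_o\to\infty$. Since $k_\Omega(y_l,y_{l_0})\le A|n_l|$, we have $|n_l|\to\infty$. If $n_l\le0$, then \eqref{drift} gives $|y_l|_o\le|y_{l_0}|_o+C$. Hence $n_l\to+\infty$. For each $n\ge0$ the limit
\[
x_n:=\lim_tf^{j(t,l_0)-n}(p_t)=f^{n_l-n}(y_l)\qquad(\text{any $l$ with }n_l\ge n)
\]
therefore exists in $\Omega$. The sequence $(x_n)$ is a backward orbit and an $A$-quasi-geodesic, and $x_{n_l}=y_l\to\zeta$. By Lemma \ref{ray}, $x_n\to\zeta$.
\end{proof}

\part{Special cases and sharpness}

\section{Multiplier and dilation}\label{sec:dil}

\begin{cor}
Let $\Omega$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, or a smoothly bounded convex domain of finite type. Then the multiplier $\mu$ in Theorems \ref{forward} and \ref{backward} equals the dilation $\lambda$ of $f$ at the boundary point. In the strongly pseudoconvex case the model has the form given in Theorem \ref{aag}.
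\end{cor}
\begin{proof}
Call the boundary point $\xi$ in both cases. On these domains $|x|_o=-\log\delta(x)+O(1)$, see \cite{Ab,AF}. By \eqref{ratio}, the orbit $(x_n)$ used above satisfies $|x_n|_o/n\to|\log\mu|$. Averaging $|x_n|_o-|f(x_n)|_o$ over $n$ gives $\log\lambda\le\log\mu$.

By \cite{AFGG}, the limit $\beta(x):=\lim_{y\to\xi}[k_\Omega(x,y)-|y|_o]$ exists and Julia's inequality $\beta\circ f\le\beta+\log\lambda$ holds. Corollary \ref{add} gives $\beta(p_t)=-|p_t|_o+O(1)$, and hence $\beta(x_n)=-|x_n|_o+O(1)$. Summing Julia's inequality along the orbit gives $\log\mu\le\log\lambda$.

In the strongly pseudoconvex case all $n_l$ equal $2$. Thus $Q=H+\Re Q_0$, where $Q_0$ is a complex quadratic form and the Hermitian form $H$ is positive definite by finite type. Composition with $\tau$ multiplies both $H$ and $Q_0$ by $\mu$. Replace $w$ by $w-Q_0(z)$, and choose an $H$-orthonormal basis of eigenvectors in the variable $z$. Then $D_Q$ becomes a Siegel half-space and $\tau$ remains diagonal. The inversion $(w,z)\mapsto(1/w,z/w)$ gives the stated form.
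\end{proof}

\begin{remark}
For convex $\Omega$ the base space $D_Q$ is a holomorphic retract of the model at the boundary point. We do not know whether $Q$ can always be chosen convex.
\end{remark}

\section{Finite type is not enough}

The domain $\Omega_0$ has a real analytic plurisubharmonic defining function, so it is of finite type by \cite{DF}. Write $P_0(z):=|z_1|^6+|z_1z_2|^2+|z_2|^6$ and $e_1:=(1,0,0)$.

\begin{proof}[Proof of Theorem \ref{counter}(1)]
In the coordinate $u:=2(1-w)$ we have $\Omega_0=\{\Re u>|u|^2/4+P_0(z)\}$ and $f(u,z)=(u/64,z_1/2,z_2/4)$. Regarding $f$ as an automorphism of $\C^3$, we find
\[
f^{-n}(\Omega_0)=\big\{\Re u>|z_1|^6+|z_1z_2|^2+64^{-n}(|u|^2/4+|z_2|^6)\big\}.
\]
These domains increase to $E:=\{\Re u>|z_1|^6+|z_1z_2|^2\}$. In particular $f(\Omega_0)\subset\Omega_0$. Projecting to the $w$-disc gives $c(f)\ge\log64$.

Suppose that $(Z,h,\tau)$ is a canonical Kobayashi hyperbolic semi-model. The maps $\tau^{-n}\circ h\circ f^n$ glue to a holomorphic surjection $H\colon E\to Z$. The maps $(u,z_1)$ and $(u,z_1z_2)$ send $E$ onto $\{\Re u>|v|^6\}$ and $\{\Re u>|v|^2\}$ respectively, and intertwine $f$ with diagonal automorphisms. So they define Kobayashi hyperbolic semi-models, and both factor through $H$. Hence
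\[
\pi:=(u,z_1,z_1z_2)=\eta\circ H
\]
for a holomorphic map $\eta\colon Z\to\C^3$. The fibers of $\pi|_E$ are points or entire complex lines. Since $Z$ is Kobayashi hyperbolic, $H$ is constant on them, so $\eta$ is injective. As $\pi$ has rank $3$ somewhere, $\dim Z=3$, and $\eta(Z)=\pi(E)$ is open. But $\pi(E)$ contains $(1,0,0)$ and no point $(1,0,v)$ with $v\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Let $a(w):=((1+w)/\sqrt2)^{1/3}$, with the principal branch, and $r:=1-|w|^2-P_0$. Both $|a|^6$ and $|a|^4$ are at most $1+|w|^2$. Hence
\[
r\circ f\ge(1+|w|^2)\,r,
\]
and $f(\Omega_0)\subset\Omega_0$. The disc $\{z=0\}$ is a retract on which $f$ acts as $w\mapsto w^2$. So $f$ has radial limit $e_1$ and finite dilation at $e_1$. Moreover $k_{\Omega_0}(0,x)=-\log r(x)+O(1)$. The upper bound holds on every bounded $C^2$ domain \cite{Ab}, and the lower bound comes from the map $(w,z_1^3,z_1z_2,z_2^3)\colon\Omega_0\to\B^4$. Therefore $\log\lambda_{e_1,0}(f^n)\ge n\log2-C$, and $e_1$ is repelling.

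Let $(w_n,z_{1,n},z_{2,n})$ be a backward orbit converging to $e_1$. Then $w_0\ne0$ and $|w_n|=|w_0|^{2^{-n}}$. Since $|a|^4\le2^{2/3}$,
\[
2^{-2n/3}|z_{1,0}z_{2,0}|^2\le|z_{1,n}z_{2,n}|^2<1-|w_n|^2\le C2^{-n}.
\]
So $z_{1,0}z_{2,0}=0$. By the identity principle, every pre-model associated with $e_1$ takes values in one of the hyperplanes $\{z_1=0\}$, $\{z_2=0\}$.

Now let $Y:=\{(s,y):2\Re s>|y|^6\}$ and $\phi(s,y):=(2s,2^{1/6}y)$. Let $b(s):=((1-e^{-s})/s)^{1/3}$ on $\HH$, positive for real $s$. Then $a(e^{-s})b(s)=2^{1/6}b(2s)$, and by the Cauchy--Schwarz inequality
\[
|b(s)|^6=\Big|\int_0^1e^{-st}\,dt\Big|^2\le\frac{1-|e^{-s}|^2}{2\Re s}.
\]
Thus $g_1(s,y):=(e^{-s},b(s)y,0)$ and $g_2(s,y):=(e^{-s},0,b(s)y)$ map $Y$ into $\Omega_0$, and the triples $(Y,g_i,\phi)$ are pre-models associated with $e_1$. The image of a canonical pre-model would contain $g_1(Y)\cup g_2(Y)$, which lies in neither hyperplane.
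\end{proof}

\end{document}
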